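\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\spp}{\mathrm{Sp}(2)}
\newcommand{\cp}{\mathbb{CP}^3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\gh}{g_{\mathcal{H}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\title{A short proof of the Bonnet-type theorem\\ for $J$-holomorphic curves in nearly Kähler $\mathbb{CP}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
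\noindent
B.~Aslan showed that a simply-connected transverse $J$-holomorphic curve in nearly Kähler $\cp$ can be reconstructed from two angle functions which solve a Toda system. We give a short proof by normalising the lift of the curve to $\C^4$ with the contact form. The proof also determines exactly which values of the parameters in the theorem occur.
\end{abstract}

\section{Introduction}
The twistor fibration $\cp\to S^4$ identifies non-vertical $J$-holomorphic curves in the nearly Kähler $\cp$ with branched minimal surfaces in $S^4$ \cite{ES}. Horizontal curves were parametrised by R.~Bryant \cite{Bryant}, and F.~Xu reduced curves with vanishing torsion to horizontal ones \cite{Xu}. Away from isolated points, all remaining curves are transverse in the sense of B.~Aslan \cite{Aslan}. A transverse curve has two positive angle functions $\alpha_-,\alpha_+$, and they satisfy the Toda system
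\begin{equation}
\label{toda}
\Delta_0\log(\alpha_\pm^2)=-4(3\alpha_\pm^2+\alpha_\mp^2-2)\gamma^2,\qquad \gamma=(\alpha_-\alpha_+)^{-1/4}.
\end{equation}
Here $\Delta_0=\partial_x^2+\partial_y^2$ is the Laplacian of a flat conformal metric $g_0=\dd x^2+\dd y^2$. Aslan's Bonnet-type theorem \cite[Lemma 5.1, Theorem 5.2]{Aslan} is the converse. On a simply-connected surface every solution of \eqref{toda} comes from a transverse curve, and this curve is determined up to isometries by a scale $\lambda>0$ and an element of $S^1/\Z_4$.

Aslan's proof starts from Xu's structure equations on $\spp$. It uses normal forms for the isotropy action to reduce the structure group in three steps, from $S^1\times S^3$ to $\Z_8$. It then solves for the connection forms, establishes conformal flatness and integrates an $\mathfrak{sp}(2)$-valued one-form. Two older theories contain closely related results. One treats the minimal surface in $S^4$ through its Gauss, Codazzi and Ricci equations \cite{TG,ET}, see also \cite{Vlachos}, and reaches $\cp$ by the twistor correspondence. The other lifts the surface to a primitive map into a flag manifold and constructs a Toda frame from the root space decomposition \cite{FPPS,BPW}, see also \cite{CT}.

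The purpose of this article is to replace these constructions by one normalisation. Let $\Omega$ be the complex symplectic form on $\C^4$. We scale a lift $t$ of the curve so that
\[\Omega(t,\dd t)=\dd\bar z.\]
This has the same effect as parametrising a space curve by arc length. Because $\dd\bar z$ is closed, $\partial t/\partial z$ is orthogonal to the quaternionic line through $t$, so it already spans the next line of a Frenet frame. No structure equations, bundle reductions, root spaces or minimal surface theory are needed. Besides elementary complex analysis, the only result we quote is the Frobenius theorem for linear systems, which all of the approaches above also use in some form.

Several ingredients have precedents. The normalisation imitates the classical unit Wronskian lift of a curve in the projective line. The second curve $\varphi_+$ below is Xu's transform \cite{Xu}, which Aslan identified with the second twistor lift. The variables $u_\pm$ appear, up to a constant, in the proof of \cite[Theorem 4.7]{Aslan}. Holomorphic quartic differentials are a standard tool for minimal surfaces in $S^4$. What appears to be new is the use of this normalisation for $J$-holomorphic curves, together with the resulting system \eqref{frenet}.

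\subsection*{Summary of Results}
\textbf{Section \ref{section background}} recalls the definitions and expresses them in terms of lifts to $\C^4=\HH^2$.

In \textbf{section \ref{section lifts}} we attach two normalised lifts $t_-,t_+$ to a transverse curve. If $u_\pm=|t_\pm|^{-2}$ and $\sigma$ is multiplication by $j$, they satisfy
\[u_\pm\partial t_\pm=\kappa\,\sigma t_\mp,\qquad \db(u_\pm t_\pm)=u_\pm^2\,\sigma t_\pm\]
for a single complex function $\kappa$. A two-line computation of mixed derivatives shows that this system is compatible exactly when $\kappa$ is holomorphic and the Toda equations hold.

\textbf{Section \ref{section bonnet}} deduces the Bonnet-type theorem, Theorem \ref{bonnet}. Aslan's two parameters correspond to the modulus and the argument of $\kappa$. We also find that the scale is rigid unless $\alpha_-\equiv\alpha_+\equiv1/\sqrt2$. For every other solution of \eqref{toda}, the congruence classes of curves form exactly one circle.

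\section{Background}
\label{section background}
\subsection{The nearly Kähler structure on $\cp$}
Identify $\HH^2$ with $\C^4$ using $\HH=\C\oplus j\C$, where $\C$ acts by right multiplication. Outside quaternionic matrices, we write complex scalars on the left as usual. Right multiplication by $j$ is the antilinear isometry
\[\sigma(v_0,v_1,v_2,v_3)=(-\bar v_1,\bar v_0,-\bar v_3,\bar v_2),\qquad \sigma^2=-1.\]
Let $\langle\cdot,\cdot\rangle$ be the standard Hermitian product, linear in the first argument, and let
\[\Omega(v,w)=\langle w,\sigma v\rangle=v_0w_1-v_1w_0+v_2w_3-v_3w_2.\]
Then $\Omega(v,\sigma v)=|v|^2$ and $\Omega(\sigma v,\sigma w)=\overline{\Omega(v,w)}$. For $v\neq0$, the quaternionic line $v\HH=\mathrm{span}_\C(v,\sigma v)$ has the same orthogonal complement for $\langle\cdot,\cdot\rangle$ and for $\Omega$. This complement is the quaternionic line
\[(v\HH)^\perp=\{w\mid \langle w,v\rangle=\Omega(v,w)=0\}.\]

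The group $\spp$ preserves $\sigma$, $\langle\cdot,\cdot\rangle$ and $\Omega$. Its elements are the quaternionic matrices whose columns $e_1,e_2$ are unit vectors with $e_2\perp e_1\HH$, and it fibres over $\cp$ by $(e_1,e_2)\mapsto[e_1]$. The one-forms $\omega_1,\omega_2,\omega_3,\tau$ of \cite{Xu,Aslan} are defined by
\begin{equation}
\label{forms}
\omega_1=\sqrt2\,\langle \dd e_1,e_2\rangle,\quad \omega_2=\sqrt2\,\Omega(e_2,\dd e_1),\quad \overline{\omega_3}=\Omega(e_1,\dd e_1),\quad \tau=\Omega(e_2,\dd e_2).
\end{equation}
The nearly Kähler structure is the one for which $\omega_1,\omega_2,\omega_3$ pull back to a unitary $(1,0)$-coframe under local sections. The horizontal bundle $\mathcal H$ is given by $\omega_3=0$ and the vertical bundle $\mathcal V$ by $\omega_1=\omega_2=0$. The group $\spp$ acts by isometries preserving $J$. We call two maps into $\cp$ \emph{congruent} if they differ by this action.

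\subsection{Transverse curves}
Throughout, $X$ is a connected, simply-connected Riemann surface and $z\colon X\to\C$ is a holomorphic function with $\dd z$ nowhere zero. It need not be injective. Any flat conformal metric on $X$ equals $|\dd z|^2$ for such a function. Indeed, locally it equals $|\theta|^2$ for a holomorphic one-form $\theta$ which is unique up to a constant phase, and on $X$ these forms can be patched and integrated. We write $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$, so that $\db\sigma=\sigma\partial$ and $\partial\sigma=\sigma\db$.

By \eqref{forms}, a map $\varphi\colon X\to\cp$ is $J$-holomorphic if and only if its local lifts $t$ of unit length satisfy
\begin{equation}
\label{jhol}
\db t\in t\HH,\qquad \Omega(t,\partial t)=0.
\end{equation}
It is tangent to $\mathcal H$ exactly where $\Omega(t,\dd t)=0$. These conditions do not change when $t$ is multiplied by a nowhere vanishing function, so they can be tested on any lift.

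If $\varphi$ is $J$-holomorphic and nowhere tangent to $\mathcal V$, it has local frames $(e_1,e_2)$ with $\omega_2=0$. In such a frame, $e_2$ spans the same complex line as the component of $\partial e_1$ in $(e_1\HH)^\perp$. Hence $e_1$ and $e_2$ are unique up to phases.

\begin{defn}[\cite{Aslan}]
\label{transverse}
Such a curve is \emph{transverse} if, in these frames, $\omega_3$ and $\tau$ vanish nowhere. Its \emph{horizontal metric} and its \emph{angle functions} are
\[\gh=|\omega_1|^2,\qquad \alpha_-=|\omega_3|/|\omega_1|,\qquad \alpha_+=|\tau|/|\omega_1|.\]
\end{defn}
We will see in \eqref{invariants} that $\tau$ has type $(1,0)$, so both quotients are functions on $X$. Our convention for $\alpha_\pm$ is that of \cite[Lemma 4.5]{Aslan}.

\section{Normalising lifts of $J$-holomorphic curves}
\label{section lifts}
\subsection{The Frenet equations}
We call a lift $t\colon X\to\C^4\setminus\{0\}$ \emph{normalised} if $\Omega(t,\dd t)=\dd\bar z$.

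\begin{lma}
\label{lift}
A nowhere horizontal $J$-holomorphic curve $X\to\cp$ has a normalised lift $t$, unique up to sign. With $u=|t|^{-2}$, it satisfies
\[\partial t\perp t\HH,\qquad \db(ut)=u^2\sigma t.\]
\end{lma}
\begin{proof}
For any local lift, $\Omega(t,\dd t)$ is a nowhere vanishing multiple of $\dd\bar z$. Multiplying $t$ by a function $c$ multiplies this form by $c^2$. So normalised lifts exist locally and are unique up to sign. They patch because $X$ is simply-connected.

From \eqref{jhol} and $\Omega(t,\db t)=1$ we get $\db t=at+u\sigma t$ for some function $a$. In particular, $t$ and $\db t$ span $t\HH$. The exterior derivative of $\Omega(t,\dd t)=\dd\bar z$ gives $\Omega(\db t,\partial t)=0$. Since also $\Omega(t,\partial t)=0$, we have $\partial t\perp t\HH$. Finally,
\[\db|t|^2=\langle\db t,t\rangle+\langle t,\partial t\rangle=a|t|^2.\]
Thus $a=-\db\log u$, which is the last claim.
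\end{proof}

For a transverse curve the lemma can be applied twice.

\begin{prop}
\label{frenetprop}
Let $\varphi\colon X\to\cp$ be transverse, with normalised lift $t_-$. Then $\varphi_+=[\sigma\partial t_-]$ is $J$-holomorphic and nowhere horizontal. If $t_+$ is its normalised lift, then
\begin{equation}
\label{orth}
t_+\perp t_-\HH,\qquad |t_\pm|^2=1/u_\pm,
\end{equation}
\begin{equation}
\label{frenet}
u_\pm\partial t_\pm=\kappa\,\sigma t_\mp,\qquad \db(u_\pm t_\pm)=u_\pm^2\,\sigma t_\pm
\end{equation}
for functions $u_\pm\colon X\to\R^{>0}$ and $\kappa\colon X\to\C^*$.

Conversely, any pair $t_\pm$ satisfying \eqref{orth} and \eqref{frenet} for such functions arises in this way from the transverse $J$-holomorphic immersion $\varphi=[t_-]$. In the frame $e_1=\sqrt{u_-}\,t_-$, $e_2=\sqrt{u_+}\,\sigma t_+$,
\begin{equation}
\label{invariants}
\omega_1=\frac{\sqrt2\,\kappa}{\sqrt{u_-u_+}}\,\dd z,\qquad \omega_2=0,\qquad \omega_3=u_-\dd z,\qquad \tau=u_+\dd z.
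\end{equation}
\end{prop}
\begin{proof}
Write $t=t_-$ and $n=\partial t$. By Lemma \ref{lift} and transversality, $n$ is orthogonal to $t\HH$ and nowhere zero, so $n\HH=(t\HH)^\perp$. Recall that $\db t\in t\HH$. Applying $\partial$ to $\langle n,t\rangle=0$ and $\Omega(t,n)=0$ gives
\[\langle\partial n,t\rangle=-\langle n,\db t\rangle=0,\qquad \Omega(t,\partial n)=-\Omega(n,n)=0.\]
Hence $\partial n\in n\HH$. Applying $\partial$ to $\Omega(n,\db t)=0$ now gives
\[\Omega(n,\db n)=-\Omega(\partial n,\db t)=0.\]
These two facts are the conditions \eqref{jhol} for $\sigma n$. In Definition \ref{transverse} we may take $e_2=n/|n|$, and then $\Omega(\sigma e_2,\dd\sigma e_2)=\bar\tau\neq0$. So $\varphi_+$ is $J$-holomorphic and nowhere horizontal.

Lemma \ref{lift} provides $t_+$ and the second equation of \eqref{frenet}. By construction $t_+\perp t_-\HH$, and $\partial t_-$ is a non-zero multiple of $\sigma t_+$. By the same lemma, $\partial t_+$ lies in $(t_+\HH)^\perp=t_-\HH$. As $\langle\partial t_+,t_-\rangle=-\langle t_+,\db t_-\rangle=0$, it is a multiple of $\sigma t_-$. Thus $u_\pm\partial t_\pm=\kappa_\pm\sigma t_\mp$, and the two coefficients agree because
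\[0=\partial\,\Omega(t_-,t_+)=\frac{\kappa_+-\kappa_-}{u_-u_+}.\]

Conversely, \eqref{orth} and \eqref{frenet} give $\db t_\pm\in t_\pm\HH$, $\Omega(t_\pm,\dd t_\pm)=\dd\bar z$ and $[t_+]=[\sigma\partial t_-]$. So $[t_-]$ is $J$-holomorphic and both lifts are normalised. Substituting the given frame into \eqref{forms} yields \eqref{invariants}, which shows that $[t_-]$ is a transverse immersion.
\end{proof}

By \eqref{invariants}, the horizontal metric is $\gh=h|\dd z|^2$, where
\begin{equation}
\label{dictionary}
h=\frac{2|\kappa|^2}{u_-u_+},\quad \alpha_\pm=\frac{u_\pm}{\sqrt h},\qquad\text{or equivalently}\qquad h=\sqrt2\,|\kappa|\gamma^2,\quad u_\pm=\alpha_\pm\sqrt h.
\end{equation}
For fixed $\kappa$, we regard \eqref{dictionary} as an invertible change of variables between $(u_-,u_+)$ and $(\alpha_-,\alpha_+)$.

\subsection{The Toda equations}
For given $u_\pm$ and $\kappa$, the equations \eqref{frenet} form a real-linear system $\dd w=Aw$ for $w=(t_-,t_+)$. Such a system is \emph{compatible} if the mixed second derivatives of $w$, computed from the system, agree for every value of $w$. In other words, $\dd A=A\wedge A$.

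\begin{lma}
\label{compatibility}
Let $u_\pm\colon X\to\R^{>0}$ and $\kappa\colon X\to\C^*$ be smooth, and define $\alpha_\pm$ by \eqref{dictionary}. Then \eqref{frenet} is compatible if and only if
\begin{equation}
\label{condition}
\kappa\text{ is holomorphic and }(\alpha_-,\alpha_+)\text{ solves \eqref{toda} for the flat metric }\sqrt2\,|\kappa||\dd z|^2.
\end{equation}
This holds whenever \eqref{frenet} has a solution satisfying \eqref{orth}.
\end{lma}
\begin{proof}
The system reads $\partial t_\pm=(\kappa/u_\pm)\sigma t_\mp$ and $\db t_\pm=-(\db\log u_\pm)t_\pm+\sigma(u_\pm t_\pm)$. Differentiating and substituting \eqref{frenet} gives
\begin{align*}
\db(\partial t_\pm)&=\db(\kappa/u_\pm)\,\sigma t_\mp-\frac{|\kappa|^2}{u_-u_+}\,t_\pm,\\
\partial(\db t_\pm)&=\kappa\,\db(1/u_\pm)\,\sigma t_\mp-(\partial\db\log u_\pm+u_\pm^2)\,t_\pm.
\end{align*}
So compatibility means that
\[\db\kappa=0,\qquad R_\pm:=\partial\db\log u_\pm+(\alpha_\pm^2-\tfrac12)h=0.\]
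One solution satisfying \eqref{orth} already forces these equations, since $t_\pm$ and $\sigma t_\mp$ are then linearly independent.

If $\kappa$ is holomorphic, then $\log|\kappa|$ is harmonic. So the metric in \eqref{condition} is flat, and $\alpha_\pm^2=u_\pm^3u_\mp/(2|\kappa|^2)$ gives
\[\partial\db\log(\alpha_\pm^2)+(3\alpha_\pm^2+\alpha_\mp^2-2)h=3R_\pm+R_\mp.\]
The right-hand side vanishes for both signs if and only if $R_-=R_+=0$. Since $h=\sqrt2|\kappa|\gamma^2$ and the metric has Laplacian $4(\sqrt2|\kappa|)^{-1}\partial\db$, the vanishing of the left-hand side is \eqref{toda}.
\end{proof}

\begin{rmk}
For $s=u_\pm t_\pm$, the second equation of \eqref{frenet} becomes $\db s=|s|^2\sigma s$. Cubic Dirac equations of this kind are familiar from the spinor representation of constant mean curvature surfaces, see \cite{BD}. A different spinorial description of surfaces in $S^4$ is given in \cite{BLR}.
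\end{rmk}

\section{A Bonnet-type theorem}
\label{section bonnet}
We use the Frobenius theorem in the following form. A compatible linear system $\dd w=Aw$ on a connected, simply-connected manifold has exactly one global solution with a prescribed value at a given point. This is the triviality of flat connections on such a manifold \cite[Ch.~II, \S9]{KN}.

\begin{lma}
\label{bonnetlemma}
The assignment $\varphi\mapsto(\alpha_-,\alpha_+,\kappa)$ induces a bijection from congruence classes of transverse $J$-holomorphic curves $X\to\cp$ to triples of functions $\alpha_\pm\colon X\to\R^{>0}$, $\kappa\colon X\to\C^*$ satisfying \eqref{condition}, where $\kappa$ is taken up to sign.
\end{lma}
\begin{proof}
The lifts $t_\pm$ are unique up to signs, and changing one sign replaces $\kappa$ by $-\kappa$. Their construction commutes with $\spp$. Together with Lemma \ref{compatibility}, this shows that the map is well defined.

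Suppose that two curves have the same image under this map. After a change of sign, their pairs of lifts solve the same system \eqref{frenet}. By \eqref{orth}, an element of $\spp$ takes one pair to the other at one point. It maps solutions to solutions, so it takes one pair to the other everywhere.

Now let a triple satisfying \eqref{condition} be given, and define $u_\pm$ by \eqref{dictionary}. By Lemma \ref{compatibility} and the Frobenius theorem, \eqref{frenet} has a solution for which the quaternionic matrix $E=(\sqrt{u_-}\,t_-,\sqrt{u_+}\,t_+)$ is the identity at one point. In terms of $E$, the system is
\[\dd E=E\begin{pmatrix}\eta_-&j\beta\\ j\beta&\eta_+\end{pmatrix},\qquad \eta_\pm=i\,\mathrm{Im}\bigl((\partial\log u_\pm)\dd z\bigr)+ju_\pm\dd\bar z,\qquad \beta=\frac{\kappa\,\dd z}{\sqrt{u_-u_+}}.\]
The coefficient matrix is symmetric and its entries are imaginary quaternions, so it is skew-Hermitian. Hence $EE^*$ is constant and $E$ takes values in $\spp$, which is \eqref{orth}. By Proposition \ref{frenetprop}, $[t_-]$ is a transverse curve with the given triple.
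\end{proof}

\begin{thm}
\label{bonnet}
Let $X$ be a simply-connected Riemann surface, and let $\alpha_\pm\colon X\to\R^{>0}$ solve \eqref{toda} for a flat conformal metric $g_0$.
\begin{enumerate}
\item[(i)] There is a transverse $J$-holomorphic immersion $X\to\cp$ with angle functions $\alpha_-,\alpha_+$ and $\gh=\gamma^2g_0$.
\item[(ii)] Every transverse curve with these angle functions determines, up to a fourth root of unity, a $(1,0)$-form $\omega_0$ with
\[|\omega_0|^2=\gh,\qquad \dd(\gamma^{-1}\omega_0)=0.\]
Two such curves are congruent if and only if their forms agree up to a fourth root of unity. In particular, a curve with $\gh=\lambda^2\gamma^2g_0$ for a constant $\lambda>0$ is determined up to congruence by $\lambda$ and an element of $S^1/\Z_4$.
\item[(iii)] If $\alpha_-\equiv\alpha_+\equiv1/\sqrt2$, every nowhere vanishing holomorphic one-form occurs as $\omega_0$, and so every $\lambda$ occurs. Otherwise, the $(1,0)$-forms which occur are exactly those with $|\omega_0|^2=\gamma^2g_0$ and $\dd(\gamma^{-1}\omega_0)=0$, and the congruence classes are in bijection with $S^1/\Z_4$.
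\end{enumerate}
\end{thm}
\begin{proof}
Choose $z$ with $g_0=|\dd z|^2$. The nowhere vanishing $(1,0)$-forms with $\dd(\gamma^{-1}\omega_0)=0$ are the forms $\omega_0=\gamma f\dd z$ with $f\colon X\to\C^*$ holomorphic. As $X$ is simply-connected, the relation
\[f^2=\sqrt2\,\kappa\]
identifies such $f$, up to fourth roots of unity, with holomorphic $\kappa\colon X\to\C^*$, up to sign. By \eqref{dictionary}, $|\omega_0|^2=\gh$. Moreover, $\gh=\lambda^2\gamma^2g_0$ holds exactly when $f$ is a constant $\lambda e^{i\vartheta}$. So (ii) follows from Lemma \ref{bonnetlemma}.

By the same lemma, $f$ occurs if and only if $(\alpha_-,\alpha_+)$ solves \eqref{toda} for the metric $|f|^2g_0$. Since it is a solution for $g_0$, this is equivalent to
\[(|f|^2-1)(3\alpha_\pm^2+\alpha_\mp^2-2)=0\qquad\text{for both signs.}\]
Every constant $f=e^{i\vartheta}$ satisfies this, which proves (i). If $\alpha_-\equiv\alpha_+\equiv1/\sqrt2$, every $f$ does. Otherwise, for one of the signs, the second factor is non-zero on a non-empty open set. There $|f|=1$, so the holomorphic function $f$ is constant on $X$. This proves (iii).
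\end{proof}

\begin{rmk}
By \eqref{invariants}, $\omega_0^4=\gamma^4\omega_1^2\omega_3\tau$. By \eqref{forms}, this expression does not depend on the phases of $e_1$ and $e_2$, so the class of $\omega_0$ is independent of $z$. The frames of \cite{Aslan} satisfy $\omega_3=\alpha_-\omega_1$ and $\tau=\alpha_+\omega_1$, and in them $\omega_0^4=\omega_1^4$. Hence $\omega_0$ is the same parameter as in \cite[Theorem 5.2]{Aslan}. The version with a prescribed horizontal metric $k$ \cite[Lemma 5.1]{Aslan} is the case $g_0=\gamma^{-2}k$, $\lambda=1$.
\end{rmk}

\subsection{The constant solution of the Toda equations}
The exceptional case of Theorem \ref{bonnet} can be written down. For $z=x+iy\in\C$, the pair
\[t_\pm=\tfrac12\bigl(\mp e^{2iy},\ \mp e^{-2iy},\ e^{2ix},\ ie^{-2ix}\bigr)\]
satisfies \eqref{orth} and \eqref{frenet} with $u_\pm=\kappa=1$. The curve $\varphi_0=[t_-]$ covers the Clifford torus through $[1,1,1,i]$, and it has $\alpha_\pm=1/\sqrt2$ and $\omega_0=\sqrt2\,\dd z$. If $\zeta\colon X\to\C$ is holomorphic with $\dd\zeta$ nowhere zero, then $\varphi_0\circ\zeta$ has $\omega_0=\sqrt2\,\dd\zeta$. By Theorem \ref{bonnet}, every transverse curve with $\alpha_-\equiv\alpha_+\equiv1/\sqrt2$ is congruent to one of these. So the scale $\lambda$ can be varied only for the Clifford torus, where it amounts to a reparametrisation.

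\end{document}
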